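\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\AP}{\mathbf{AP}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\Supp}{Supp}

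\begin{document}

\title[Characteristic factors along the primes]{Pro-nilfactors are topological characteristic factors along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polynomial return times of minimal systems are studied along the primes. Let $P_0,\ldots,P_d$ be integer polynomials with non-constant differences. It is shown that there is $s\in\N$ with the following property. If $U_0,\ldots,U_d$ are open subsets of a minimal system, and $K_i$ is a closed subset of the interior of the image of $U_i$ in the maximal $s$-step pro-nilfactor, then $\bigcap_iT^{-P_i(n)}K_i\neq\emptyset$ implies $\bigcap_iT^{-P_i(n)}U_i\neq\emptyset$, except for a set of $n$ of zero upper Banach density and of zero relative density in the primes.

It follows that a generic point of a totally minimal system has a dense orbit along the primes, which solves a problem of Glasner, Huang, Shao, Weiss and Ye. It also follows that in a minimal weakly mixing system every such polynomial configuration occurs at almost every prime, and that in a totally minimal system $\RP^{[d]}$ is detected by arithmetic progressions with prime difference. An example shows that the passage to the closed sets $K_i$ is necessary.
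\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the behaviour of a minimal system at prime times. We show that, for almost every prime $p$, the polynomial configurations with parameter $p$ which occur in the system can be read off from a pro-nilfactor.

\medskip

Host and Kra \cite{HK05} and Ziegler \cite{Z} proved that multiple ergodic averages are governed by inverse limits of nilsystems. The corresponding factors of a minimal system $(X,T)$ were constructed by Host, Kra and Maass \cite{HKM} in the distal case and by Shao and Ye \cite{SY} in general. The regionally proximal relation $\RP^{[s]}$ of order $s$ is an equivalence relation, and $\pi_s:X\to X_s=X/\RP^{[s]}$ is the maximal $s$-step pro-nilfactor. The inverse limit of these factors is denoted by $X_\infty$.

\medskip

Topological characteristic factors go back to Glasner \cite{G94}. To connect them with the factors $X_s$, Glasner, Huang, Shao and Ye \cite{GHSY} introduced the regionally proximal relation $\AP^{[d]}$ along arithmetic progressions. They proved that $\AP^{[d]}=\RP^{[d]}$ for strictly ergodic distal systems whose measurable and topological pro-nilfactors agree, and showed by an example that these factors need not agree. Together with Weiss \cite{GHSWY} they then proved that, up to almost one-to-one modifications, $X_\infty$ is characteristic along arithmetic progressions in every minimal system. This was extended to polynomials by Qiu \cite{Qiu} and by Huang, Shao and Ye \cite{HSY23}, and Ye and Yu \cite{YY} showed that a factor of finite step suffices.

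These results can be expressed through return times. For a tuple $P=(P_0,\ldots,P_d)$ in $\Z[n]$ and subsets $A_0,\ldots,A_d$ of a system, put
$$N_P(A_0,\ldots,A_d)=\{n\in\Z: T^{-P_0(n)}A_0\cap\cdots\cap T^{-P_d(n)}A_d\neq\emptyset\}.$$
Call $P$ {\em essentially distinct} if $P_i-P_j$ is non-constant for $i\ne j$. For open sets $U_i\subset X$ one always has
\begin{equation}\label{easy}
N_P(U_0,\ldots,U_d)\subset N_P(\Int\pi_s(U_0),\ldots,\Int\pi_s(U_d)).
\end{equation}
For essentially distinct $P$, Glasscock, Koutsogiannis, Le, Moreira, Richter and Robertson \cite{GKLMRR} proved that the difference of the two sides is not piecewise syndetic when $s=\infty$. Kousek \cite{Kou} obtained the same conclusion with a finite $s$ depending only on $P$.

\medskip

A set which is not piecewise syndetic may have density close to one, and it may contain every prime. So the results above say nothing about prime times. In \cite[\S1.1.3]{GHSWY} it was asked whether a generic point of a totally minimal system has a dense orbit along a polynomial, and the same question for the primes was put forward as a harder problem. The polynomial question was settled in \cite{GHSWY,Qiu}. Dense prime orbits are known in special systems (see for instance \cite{Benda,GT12}), and by the examples of Pavlov \cite{Pavlov} they cannot be expected at every point.

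Ergodic theorems along the primes do not decide the problem, because of the gap between measurable and topological factors. By Lehrer's theorem \cite{Lehrer}, a strictly ergodic and topologically mixing system may be measurably isomorphic to the rotation by $1$ on the profinite integers $\widehat\Z$. The correlations $\mu(U\cap T^{-n}V)$ then extend continuously to $\widehat\Z$, while the primes accumulate only on the units of $\widehat\Z$, a nowhere dense set of measure zero.

\medskip

The main result of this paper (Theorem \ref{main}) is the following. {\em For every essentially distinct $P$ there is $s\in\N$ such that, for every minimal system $(X,T)$, all open sets $U_i\subset X$ and all closed sets $K_i\subset\Int\pi_s(U_i)$, the set
$$N_P(K_0,\ldots,K_d)\setminus N_P(U_0,\ldots,U_d)$$
has zero upper Banach density in $\Z$ and zero relative density in the primes. For $P=(0,n,\ldots,dn)$ one may take $s=d$.} Both conclusions fail if $K_i$ is replaced by $\Int\pi_s(U_i)$ (Example \ref{example}).

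It follows that in a totally minimal system $\{T^px: p\text{ prime}\}$ is dense for all $x$ in a dense $G_\delta$ set, which solves the problem from \cite{GHSWY}. More generally, the points $(T^{P_1(p)}x,\ldots,T^{P_d(p)}x)$ are dense in $X^d$ when $1,P_1,\ldots,P_d$ are linearly independent (Theorem \ref{total}). In a minimal weakly mixing system $N_P(U_0,\ldots,U_d)$ contains almost every prime, for all non-empty open sets $U_i$ (Theorem \ref{wm}). We also obtain a saturation theorem for prime orbits in arbitrary minimal systems (Theorem \ref{saturation}), and a description of $\RP^{[d]}$ by progressions with prime difference in totally minimal systems (Theorem \ref{primeAP}).

\medskip

The proof has a dynamical part and an arithmetic part. The dynamical part (Sections 3 and 4) is a density theorem along the integers which is uniform in the lower order coefficients of the polynomials. In particular it applies to $P_i(c+4n^2)$ uniformly in $c$. The arithmetic part (Section 5) starts from the remark that $c+4n^2$ is never divisible by an odd prime modulo which $-c$ is a non-residue. An average of such translates of the squares is close enough to the uniform measure on the units modulo $W$, uniformly in $W$. The comparison theorem of Frantzikinakis, Host and Kra \cite{FHK} then leads from the units to the primes.

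The earlier saturation theorems are not used, but several ideas are borrowed. Playing the recurrence properties of $\RP^{[\infty]}$ against multiple recurrence is an idea of \cite{GHSWY}. The induction is Bergelson's PET scheme \cite{B87}, in the topological form developed in \cite{BL96,HSY19,Qiu}, applied to families of variable polynomials like those of \cite{Fr10}. The passage from $X_\infty$ to $X_s$ follows \cite{GHSY,YY,Kou}.

\medskip

The method gives dense prime orbits in the sense of category. It leaves open the following question.

\begin{ques}
Let $(X,T)$ be totally minimal with a unique invariant measure $\mu$. Is $\{T^px: p\text{ prime}\}$ dense for $\mu$-almost every $x$?
\end{ques}

\section{Preliminaries}

\subsection{Minimal systems and densities}

A {\em system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. The letters $T$ and $\rho$ denote the transformation and the metric in every system. A system is {\em totally minimal} if $T^k$ is minimal for all $k\in\N$. We write $N(x,U)=\{m\in\Z:T^mx\in U\}$.

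We use the following standard facts \cite{Au}. Invariant measures of a minimal system have full support. In a distal system every orbit closure is minimal. A factor map $\pi$ between minimal systems is {\em semi-open}, that is, images of non-empty open sets have non-empty interior, and it is open if the systems are distal. Semi-openness gives \eqref{easy}, and shows that preimages of nowhere dense sets are nowhere dense. It also shows that for open $U$ the set
$$U^\flat=U\cap\pi^{-1}(\Int\pi(U))$$
is open and dense in $U$. We say that $\pi$ is {\em open at $x$} if $\pi(x)\in\Int\pi(U)$ for every neighbourhood $U$ of $x$. This holds on a residual set, since it holds outside the sets $U\setminus U^\flat$ with $U$ in a countable base.

The symbol $\E$ with a subscript denotes an average, and $p$ always denotes a prime. The upper Banach density of $E\subset\Z$ is $\limsup_{|I|\to\infty}\E_{n\in I}1_E(n)$, where $I$ ranges over intervals. The upper and lower densities of $E$ in the primes are the upper and lower limits of $\E_{p\le N}1_E(p)$.

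\begin{de}
A set $E\subset\Z$ is {\em negligible} if both its upper Banach density and its upper density in the primes are zero.
\end{de}

\subsection{Finite IP-sets}

For integers $m_1,\ldots,m_r$ and non-empty $\alpha\subset\{1,\ldots,r\}$ put $m_\alpha=\sum_{j\in\alpha}m_j$, and let $\FS(m_1,\ldots,m_r)$ be the set of these sums. The $m_j$ may repeat or vanish. An {\em IP$_0$-set} is a set which contains some $\FS(m_1,\ldots,m_r)$ for every $r$. The generators can then be chosen divisible by any given $a\in\N$, because any $a$ integers have a non-empty subsum divisible by $a$.

We need the finite unions theorem \cite{GRS} and the multidimensional density Hales--Jewett theorem \cite{FK,Polymath}.

\begin{thm}\label{ramsey}
Let $r\in\N$.
\begin{enumerate}
\item For every $k$ there is $L$ such that, whenever the non-empty subsets of $\{1,\ldots,L\}$ are coloured with $k$ colours, there are $r$ disjoint non-empty sets all of whose non-empty unions have the same colour.
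\item For every finite alphabet $\Sigma$ and $\delta>0$ there is $L$ with the following property. If $\mathcal W\subset\Sigma^L$ and $|\mathcal W|\ge\delta|\Sigma|^L$, then there are disjoint non-empty sets $\alpha_1,\ldots,\alpha_r\subset\{1,\ldots,L\}$ and a choice of letters outside their union, such that every word which has these letters and is constant on each $\alpha_j$ lies in $\mathcal W$.
\end{enumerate}
\end{thm}

\subsection{Pro-nilfactors}

Let $\Q^{[d]}\subset X^{2^d}$ be the closure of the set of points $(x,(T^{m_\alpha}x)_{\alpha\ne\emptyset})$ with $x\in X$ and $m_1,\ldots,m_d\in\Z$. A pair $(x,y)$ lies in $\RP^{[d]}$ if for every $\delta>0$ there are $x',y'$ within $\delta$ of $x,y$ and integers $m_1,\ldots,m_d$ with $\rho(T^{m_\alpha}x',T^{m_\alpha}y')<\delta$ for all $\alpha\neq\emptyset$. The relation $\AP^{[d]}$ of \cite{GHSY} is obtained by requiring $m_1=\cdots=m_d$. Put $\RP^{[\infty]}=\bigcap_d\RP^{[d]}$.

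\begin{thm}[\cite{HKM,SY,DDMSY}]\label{structure}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item For $d\in\N$, $(x,y)\in\RP^{[d]}$ if and only if $(x,y,\ldots,y)\in\Q^{[d+1]}$, if and only if $N(x,U)$ contains some $\FS(m_1,\ldots,m_{d+1})$ for every neighbourhood $U$ of $y$.
\item For $1\le s\le\infty$, $\RP^{[s]}$ is a closed invariant equivalence relation. The quotient $X_s$ is an inverse limit of minimal nilsystems, and its own relation $\RP^{[s]}$ is the diagonal.
\end{enumerate}
\end{thm}

By a {\em pro-nilsystem} we mean an inverse limit of minimal nilsystems. Such a system is distal and uniquely ergodic, and its relation $\RP^{[\infty]}$ is the diagonal. From now on $\pi=\pi_\infty$, and $\nu$ denotes the invariant measure of the pro-nilsystem under consideration.

\begin{lem}\label{IP0}
Let $(X,T)$ be minimal, $U\subset X$ open and $x\in X$.
\begin{enumerate}
\item If $\pi(x)\in\pi(U)$, then $N(x,U)$ is an IP$_0$-set.
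\item If $x\in U$, then $N(x,U^\flat)$ is an IP$_0$-set.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Theorem \ref{structure}(1). For (2), suppose that $r\ge0$ and $\FS(m_1,\ldots,m_r)\subset N(x,U^\flat)$. The open set $U\cap\bigcap_\alpha T^{-m_\alpha}U^\flat$ contains $x$, so it meets $U^\flat$. By minimality some $T^{m_{r+1}}x$ lies in this intersection, and then $\FS(m_1,\ldots,m_{r+1})\subset N(x,U^\flat)$.
\end{proof}

The next lemma is a form of the IP$_r^*$-recurrence of nilsystems, due to Bergelson and Leibman \cite{BL18}.

\begin{lem}\label{IPstar}
Let $\Theta$ be the product of at most countably many copies of a pro-nilsystem $Y$ and of a compact metric space on which $T$ acts trivially. For every $\ep>0$ there is $r$ such that for all $z\in\Theta$ and $m_1,\ldots,m_r\in\Z$, some $m\in\FS(m_1,\ldots,m_r)$ satisfies $\rho(T^mz,z)<\ep$.
\end{lem}

\begin{proof}
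Suppose that no $r$ works for some $\ep$. Given $k$, partition $\Theta$ into finitely many sets of diameter less than $1/k$. Theorem \ref{ramsey}(1) gives a point $z_k$ and integers $m_1,\ldots,m_k$ such that all the points $T^{m_\alpha}z_k$ lie in one cell and are at distance at least $\ep$ from $z_k$. Along a subsequence $z_k\to z$ and these cells shrink to a point $z'\ne z$. The points $z,z'$ agree on the trivial factor, so they have different entries $y\neq y'$ in some copy of $Y$. Then $(y,y',\ldots,y')\in\Q^{[d]}(Y)$ for all $d$. Hence $(y,y')\in\RP^{[\infty]}(Y)$, a contradiction.
\end{proof}

\subsection{Correlation sequences}

Let $Z_s$ denote the Host--Kra factor of order $s$ of an ergodic system. Part (1) of the next theorem is \cite[Lemma 5.6]{GHSY}, taken there from \cite{DDMSY}, together with the fact that $Z_s$ commutes with inverse limits. Part (2) follows from \cite[Proposition 5.5]{GHSY}, which says that almost every conditional measure has the whole fibre as its support.

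\begin{thm}\label{fibres}
Let $(X,T)$ be minimal, $s\in\N$, and let $\phi:X_\infty\to X_s$ be the factor map.
\begin{enumerate}
\item $X_s$ is the factor $Z_s$ of $(X_\infty,\nu,T)$.
\item If $V\subset X_\infty$ is open, then $\E(1_V|X_s)>0$ almost everywhere on $\phi(V)$.
\end{enumerate}
\end{thm}

Fix $P=(P_0,\ldots,P_d)$ and consider the sequences
\begin{equation}\label{corr}
F(n)=\int\prod_{i=0}^df_i(T^{P_i(n)}x)\,d\mu(x),
\end{equation}
where $(X,\mu,T)$ is any invertible probability preserving system and the $f_i$ are bounded and real. Let $\cC_P$ be the uniform closure of their linear span. Taking product systems shows that $\cC_P$ is an algebra, and it contains the constants. Hence $\Phi(F,G)\in\cC_P$ whenever $F,G\in\cC_P$ and $\Phi$ is continuous.

\begin{thm}\label{null}
For every essentially distinct $P$ there is $s(P)\in\N$ with the following property. If $\mu$ is ergodic and $\E(f_i|Z_{s(P)})=0$ for some $i$, then the sequence \eqref{corr} satisfies $\E_{n\in I}|F(n)|\to0$ as $|I|\to\infty$. For $P=(0,n,\ldots,dn)$ one may take $s(P)=d$.
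\end{thm}

The linear case is in \cite[\S4]{BHK}. The general case is Leibman's theorem \cite{L05a} applied to $\mu\times\mu$, and the details can be found in \cite[\S3.2]{Kou}.

\begin{thm}[\cite{FHK}]\label{compare}
Let $F\in\cC_P$, and let $W$ be the product of the primes less than $w$. Then
$$\lim_{w\to\infty}\limsup_{N\to\infty}\big|\E_{p\le N}F(p)-\E_{n\le N,\,(n,W)=1}F(n)\big|=0.$$
\end{thm}

For the sequences \eqref{corr} this is \cite[Lemma 2.1 and Proposition 3.6]{FHK}, averaged over the reduced residues modulo $W$. It passes to linear combinations and uniform limits. Its proof rests on the work of Green, Tao and Ziegler \cite{GT10,GT12,GTZ}.

\section{Lifting linear configurations}

In this section and the next, $(X,T)$ is a fixed minimal system. We first build a space which records all polynomial iterates of a point, together with a set of times.

\subsection{The space of configurations}

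Let $\cP=\Z[c,n]$. {\em Degrees and leading coefficients always refer to the variable $n$}, so a leading coefficient is an element of $\Z[c]$. Put $(\sigma^hQ)(c,n)=Q(c,n+h)$, and consider the compact metrizable space
$$\Omega=\big\{\omega=(\xi,(\omega_Q)_{Q\in\cP})\in\{0,1\}^\Z\times X^{\cP}:\ \omega_{Q+1}=T\omega_Q\text{ for all }Q\big\}.$$
For $R\in\cP$ let $\tau_R$ be the homeomorphism of $\Omega$ which fixes $\xi$ and satisfies $(\tau_R\omega)_Q=\omega_{Q+R}$. Write $T=\tau_1$. Let $S$ be the homeomorphism which replaces $(\xi_h)_h$ by $(\xi_{h+1})_h$ and satisfies $(S\omega)_Q=\omega_{\sigma Q}$. Then $S$ commutes with $T$, and
\begin{equation}\label{action}
(T^mS^h\omega)_Q=T^m\omega_{\sigma^hQ}.
\end{equation}
In particular,
\begin{equation}\label{linaction}
(T^mS^h\omega)_Q=T^{m+ah}\omega_Q\qquad\text{if }Q=an+b(c)\text{ with }a\in\Z.
\end{equation}

Let $\Theta=\{0,1\}^\Z\times X_\infty^{\cP}$, with $T$ acting trivially on the first factor and diagonally on the second. Applying $\pi$ to each $\omega_Q$ gives a map $\theta:\Omega\to\Theta$ with $\theta T=T\theta$. Call $A\subset\Omega$ {\em nil-open} if $A=\theta^{-1}(O)$ for an open set $O\subset\Theta$. Finite intersections of nil-open sets are nil-open. So are their images under $S^{\pm1}$ and $\tau_R$, since these maps only permute coordinates.

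For a finite family $\cF\subset\cP$ and sets $B_Q\subset X$, $Q\in\cF$, write
$$[B]_{\cF}=\{\omega\in\Omega:\omega_Q\in B_Q\text{ for all }Q\in\cF\}.$$

\begin{de}
A finite family $\cF\subset\cP$ is {\em nice} if the difference of any two distinct members has positive degree and has its leading coefficient in $\Z$.
\end{de}

Fix a Borel probability measure $\lambda$ on $\Omega$ which is invariant under $S$ and under every $\tau_R$. Since $(\tau_R\omega)_{Q-R}=\omega_Q$, in a statement about $\lambda(A\cap[B]_\cF)$ we may replace $\cF$ by $\cF-R$ and $A$ by $\tau_RA$. We call this {\em translating the family}. It preserves niceness.

\subsection{A recurrence lemma}

By \eqref{linaction}, on a linear coordinate a shift by $T$ can be imitated by a shift by $S$. This is the source of the following lemma.

\begin{lem}\label{key}
Let $\cL$ be a finite, possibly empty, family of polynomials $Q=a_Qn+b_Q(c)$ with $a_Q\in\Z\setminus\{0\}$. Let $D=A\cap[B]_\cL$, where $A$ is nil-open and the $B_Q$ are Borel. Then for almost every $\omega\in D$ the set
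$$M(\omega)=\{m\in\Z: T^mS^h\omega\in D\text{ for infinitely many }h\in\Z\}$$
meets every IP$_0$-set.
\end{lem}

\begin{proof}
Write $A=\theta^{-1}(O)$, and let $D_k$ be the set of $\omega\in D$ such that $\theta(\omega)$ is at distance more than $1/k$ from $\Theta\setminus O$. Then $D=\bigcup_kD_k$. By the ergodic theorem, for almost every $\omega\in D$ there is $k$ such that
$$E=\{h\in\Z:S^h\omega\in D_k\}$$
has upper Banach density $\delta>0$. By the Poincar\'e recurrence theorem, for almost every $\omega$ and every $m$, the set $\{h:S^h\omega\in T^{-m}D\}$ is empty or infinite. Fix $\omega$ with both properties and an IP$_0$-set $G$. It suffices to find $m\in G$ and one $h$ with $T^mS^h\omega\in D$.

Let $r$ be given by Lemma \ref{IPstar} for $\ep=1/k$. Let $\Sigma=\{0\}\cup\{1/a_Q:Q\in\cL\}$, and let $L$ be given by Theorem \ref{ramsey}(2) for $r$, $\Sigma$ and $\delta/2$. Choose $m_1,\ldots,m_L$, divisible by every $a_Q$, with $\FS(m_1,\ldots,m_L)\subset G$. Averaging over $t$ in long intervals on which $E$ has density close to $\delta$, we find $t\in\Z$ such that $t+\sum_lw_lm_l\in E$ for at least $(\delta/2)|\Sigma|^L$ words $w\in\Sigma^L$. Hence there are disjoint non-empty sets $\alpha_1,\ldots,\alpha_r$ and $h\in\Z$ such that
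$$h+v_1m_{\alpha_1}+\cdots+v_rm_{\alpha_r}\in E\qquad\text{for all }v\in\Sigma^r.$$
In particular $h\in E$, and $h+m/a_Q\in E$ for every $Q\in\cL$ and every $m$ in $\FS(m_{\alpha_1},\ldots,m_{\alpha_r})\subset G$.

By the choice of $r$, one of these $m$ moves $\theta(S^h\omega)$ by less than $1/k$. As $S^h\omega\in D_k$, we get $T^mS^h\omega\in A$. Finally, for $Q\in\cL$, \eqref{linaction} gives
$$(T^mS^h\omega)_Q=T^{m+a_Qh}\omega_Q=(S^{h+m/a_Q}\omega)_Q\in B_Q.$$
Thus $T^mS^h\omega\in D$.
\end{proof}

\begin{prop}\label{linear}
Let $\cL$ be a nice family of polynomials of degree one, and let $A$ be nil-open. For $Q\in\cL$ let $B_Q\subset X$ be Borel and $U_Q\subset X$ open, and assume that $N(x,U_Q)$ is an IP$_0$-set for every $x\in B_Q$. If $\lambda(A\cap[B]_\cL)>0$, then $\lambda(A\cap[U]_\cL)>0$.
\end{prop}

\begin{proof}
We replace the sets $B_Q$ by $U_Q$ one at a time, using only that the remaining sets are Borel. Translate the family so that the polynomial being treated is $0$. The other polynomials then form a family $\cL'$ as in Lemma \ref{key}. Put $D=A\cap[B]_{\cL'}$ and $D^*=\{\omega\in D:\omega_0\in U_0\}$.

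For almost every $\omega\in D$ with $\omega_0\in B_0$ there is $m\in M(\omega)\cap N(\omega_0,U_0)$. Since $(T^mS^h\omega)_0=T^m\omega_0$, we have $T^mS^h\omega\in D^*$ for some $h$. So countably many translates of $D^*$ cover a set of positive measure, and $\lambda(D^*)>0$.
\end{proof}

\section{A uniform theorem for polynomial configurations}

In this section we pass from linear families to arbitrary nice families, and then return from $\Omega$ to the integers.

\subsection{The induction}

\begin{lem}\label{nice}
Let $\{0\}\cup\cL\cup\cN$ be nice, where the members of $\cL$ have degree one and those of $\cN$ have degree at least two. There is $H$ such that, whenever the integers $h_1,\ldots,h_t$ differ pairwise by more than $H$, the polynomials
$$Q\quad(Q\in\cL),\qquad\sigma^{h_j}Q\quad(Q\in\cN,\ 1\le j\le t)$$
are distinct and form a nice family.
\end{lem}

\begin{proof}
Let $H\ge0$ bound the absolute values of the leading coefficients of all differences in the given family. As $0$ belongs to this family, the members of $\cL\cup\cN$ have integer leading coefficients. The map $\sigma$ preserves degrees and leading coefficients. So the only differences that need checking are $\sigma^hQ-\sigma^{h'}Q'$, where $Q,Q'\in\cN$ have the same degree $e\ge2$ and the same leading coefficient $a$.

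If $h=h'$ and $Q\ne Q'$, this difference is $\sigma^h(Q-Q')$, which has the required form. Let $|h-h'|>H$. The coefficient $b$ of $n^{e-1}$ in $Q-Q'$ is either zero or the leading coefficient of $Q-Q'$, so $b\in\Z$ and $|b|\le H$. Hence $\sigma^hQ-\sigma^{h'}Q'$ has degree $e-1\geq 1$, and its leading coefficient is the non-zero integer $b+ea(h-h')$.
\end{proof}

\begin{prop}\label{PET}
Let $\cF$ be nice, let $U_Q\subset X$ be open for $Q\in\cF$, and let $A$ be nil-open with $\lambda(A)>0$. Assume that
\begin{equation}\label{shadow}
\pi(\omega_Q)\in\Int\pi(U_Q)\qquad\text{for all }\omega\in A\text{ and }Q\in\cF.
\end{equation}
Then $\lambda(A\cap[U]_\cF)>0$.
\end{prop}

\begin{proof}
After a translation all members of $\cF$ have positive degree. The {\em weight} of such a family is $(w_1,w_2,\ldots)$, where $w_e$ is the number of different leading coefficients among its members of degree $e$. Two weights are compared at the largest index where they differ. This is a well-ordering, and we use induction on the weight. For the empty family there is nothing to prove.

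Choose a member of least degree, say of degree $e$, and translate the family so that this member becomes $0$. The new family is $\{0\}\cup\cL\cup\cN$, as in Lemma \ref{nice}. The weight of $\cL\cup\cN$ is smaller than that of $\cF$, because the entries of index greater than $e$ are unchanged and $w_e$ has dropped by one. We keep the notation $A$ and $U_Q$ for the translated data, and write $Q=a_Qn+b_Q(c)$ for $Q\in\cL$.

\medskip
\noindent{\bf Step 1}: The linear coordinates.

Let $D=A\cap[U]_\cL$. By \eqref{shadow} and Lemma \ref{IP0}(1), Proposition \ref{linear} applies with $B_Q=\pi^{-1}(\Int\pi(U_Q))$. It gives $\lambda(D)>0$.

\medskip
\noindent{\bf Step 2}: Covering the fibre at the coordinate $0$.

Let $\omega\in D$ satisfy the conclusion of Lemma \ref{key}. Since $\pi(\omega_0)\in\pi(U_0)$, Lemma \ref{IP0}(1) shows that the open sets $T^{-m}U_0$, $m\in M(\omega)$, cover the compact fibre of $\pi$ through $\omega_0$. So there are $m_1,\ldots,m_t\in M(\omega)$ and a neighbourhood $V$ of $\pi(\omega_0)$, taken from a fixed countable base, with
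\begin{equation}\label{cover}
\pi^{-1}(V)\subset T^{-m_1}U_0\cup\cdots\cup T^{-m_t}U_0.
\end{equation}
By the definition of $M(\omega)$ we can choose $h_1,\ldots,h_t$, differing pairwise by more than the number $H$ of Lemma \ref{nice}, such that $\gamma_j\omega\in D$ for all $j$, where $\gamma_j=T^{m_j}S^{h_j}$.

There are only countably many choices of $V$, $t$, $(m_j)$ and $(h_j)$. Hence we can fix one choice, with the $h_j$ separated as above and with \eqref{cover}, such that
$$D'=\{\omega:\pi(\omega_0)\in V\}\cap\bigcap_j\gamma_j^{-1}D$$
has positive measure. By \eqref{linaction}, $D'=A'\cap[U']_\cL$, where
$$A'=\{\omega:\pi(\omega_0)\in V\}\cap\bigcap_j\gamma_j^{-1}A,\qquad U'_Q=\bigcap_jT^{-(m_j+a_Qh_j)}U_Q\quad(Q\in\cL).$$
The set $A'$ is nil-open and the sets $U_Q'$ are open.

\medskip
\noindent{\bf Step 3}: The inductive hypothesis.

By Lemma \ref{IP0}(2) and Proposition \ref{linear}, the measure of $A'\cap[U']_\cL$ stays positive when each $U'_Q$ is replaced by $(U'_Q)^\flat$. Therefore the nil-open set
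$$A''=\{\omega\in A':\pi(\omega_Q)\in\Int\pi(U'_Q)\text{ for all }Q\in\cL\}$$
has positive measure.

Let $\cF'=\cL\cup\{\sigma^{h_j}Q:Q\in\cN,\ 1\le j\le t\}$. This family is nice by Lemma \ref{nice}, and it has the same weight as $\cL\cup\cN$. For $Q\in\cN$ put $U'_{\sigma^{h_j}Q}=T^{-m_j}U_Q$. If $\omega\in A''$, then $\gamma_j\omega\in A$, so \eqref{action} and \eqref{shadow} give
$$\pi(\omega_{\sigma^{h_j}Q})\in T^{-m_j}\Int\pi(U_Q)=\Int\pi(U'_{\sigma^{h_j}Q}).$$
Thus $\cF'$, $U'$ and $A''$ satisfy \eqref{shadow}, and by induction $\lambda(A''\cap[U']_{\cF'})>0$.

\medskip
\noindent{\bf Step 4}: Conclusion.

Let $\omega\in A''\cap[U']_{\cF'}$. Then $\gamma_j\omega\in A\cap[U]_{\cL\cup\cN}$ for every $j$. By \eqref{cover}, for at least one $j$ we also have $(\gamma_j\omega)_0=T^{m_j}\omega_0\in U_0$. So $t$ translates of $A\cap[U]_{\{0\}\cup\cL\cup\cN}$ cover a set of positive measure, and the proposition follows.
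\end{proof}

\subsection{Back to the integers}

\begin{thm}\label{uniform}
Let $(X,T)$ be minimal with an invariant probability measure $\mu$. Let $Q_0,\ldots,Q_d$ be the distinct members of a nice family, let $U_i\subset X$ be open, and put $V_i=\Int\pi(U_i)$. Define
$$f(c,n)=\mu\Big(\bigcap_iT^{-Q_i(c,n)}U_i\Big),\qquad g(c,n)=\nu\Big(\bigcap_iT^{-Q_i(c,n)}V_i\Big).$$
For every $\ep>0$ there are $\delta>0$ and $N_0$ such that, for every $c\in\Z$ and every interval $I$ with $|I|\ge N_0$,
$$|\{n\in I: g(c,n)\ge\ep\text{ and }f(c,n)\le\delta\}|\le\ep|I|.$$
\end{thm}

\begin{proof}
Otherwise there are $c_k\in\Z$ and intervals $I_k$ with $|I_k|\to\infty$ such that
$$C_k=\{n\in I_k:g(c_k,n)\ge\ep\text{ and }f(c_k,n)\le1/k\}$$
has more than $\ep|I_k|$ elements. Define $\iota_k:X\times\Z\to\Omega$ by
$$\iota_k(x,n)=\big((1_{C_k}(n+h))_{h\in\Z},\ (T^{Q(c_k,n)}x)_{Q\in\cP}\big).$$
Let $\lambda_k$ be the image under $\iota_k$ of the product of $\mu$ and the uniform measure on $I_k$, and let $\lambda$ be a weak$^*$ limit point of $(\lambda_k)$. Since
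$$\tau_R\iota_k(x,n)=\iota_k(T^{R(c_k,n)}x,n),\qquad S\iota_k(x,n)=\iota_k(x,n+1),$$
the measure $\lambda$ is invariant under every $\tau_R$ and under $S$.

Choose closed sets $K_i\subset V_i$ with $\sum_i\nu(V_i\setminus K_i)\le\ep/2$. As $\pi_*\mu=\nu$, the closed set $\{\xi_0=1,\ \pi(\omega_{Q_i})\in K_i\text{ for all }i\}$ has $\lambda_k$-measure at least $\ep^2/2$ for every $k$. So it has $\lambda$-measure at least $\ep^2/2$, and so does the larger nil-open set
$$A=\{\xi_0=1,\ \pi(\omega_{Q_i})\in V_i\text{ for all }i\}.$$
By Proposition \ref{PET}, the open set $\{\xi_0=1,\ \omega_{Q_i}\in U_i\text{ for all }i\}$ has positive $\lambda$-measure. But its $\lambda_k$-measure is at most $1/k$, a contradiction.
\end{proof}

\section{Return times at almost every prime}

In this section we use the uniformity in $c$ to reach the primes, and we prove the main theorem.

\subsection{Units and translates of the squares}

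\begin{lem}\label{squares}
Let $F:\Z\to[0,1]$ and $\ep>0$. Assume that there is $N_0\in\N$ such that $\E_{n\le M}F(c+4n^2)\le\ep$ for all $c\in\Z$ and all $M\ge N_0$. Then for every even squarefree $W$,
$$\limsup_{N\to\infty}\E_{n\le N,\,(n,W)=1}F(n)\le\sqrt{2\ep}.$$
\end{lem}

\begin{proof}
Let $\ell$ range over the odd prime divisors of $W$, and let $\chi_\ell$ be the Legendre symbol. Let $\Gamma$ be the set of odd residues $c$ modulo $W$ with $\chi_\ell(-c)=-1$ for all $\ell$. Choose $c\in\Gamma$ and $n\in\Z/W\Z$ uniformly and independently. Then $c+4n^2$ is a unit modulo $W$. We compute its distribution.

Let $u\not\equiv0\pmod\ell$. As $v$ runs over $\Z/\ell\Z$, the number $v^2-u$ vanishes $1+\chi_\ell(u)$ times, and $\sum_v\chi_\ell(v^2-u)=-1$. Hence $v^2-u$ is a non-residue for exactly $(\ell-\chi_\ell(u))/2$ values of $v$. This is the number of pairs $(c,n)$ modulo $\ell$ with $\chi_\ell(-c)=-1$ and $c+4n^2\equiv u$, out of $\ell(\ell-1)/2$ pairs in all. By the Chinese remainder theorem, the distribution of $c+4n^2$ has density
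$$\kappa(u)=\prod_\ell\Big(1-\frac{\chi_\ell(u)}{\ell}\Big)$$
with respect to the uniform measure on the units modulo $W$. Write $\E_u$ for the average over these units. The signs $\chi_\ell(u)$ are independent and have mean zero, so
\begin{equation}\label{zeta}
\E_u\frac1{\kappa(u)}=\prod_\ell\Big(1-\frac1{\ell^2}\Big)^{-1}<2.
\end{equation}

It is enough to let $N\to\infty$ through multiples of $W$. Let $F_N(u)$ be the average of $F$ over the integers in $[1,N]$ which are congruent to $u$ modulo $W$. Fix $M=WN_0$, and average the hypothesis over the $c\in[1,N]$ whose residue lies in $\Gamma$. The shifts $4n^2$ with $n\le M$ do not depend on $N$, so we obtain $\E_u\kappa(u)F_N(u)\le\ep+o(1)$. By the Cauchy--Schwarz inequality and \eqref{zeta},
$$\big(\E_uF_N(u)\big)^2\le\E_u\kappa(u)F_N(u)\cdot\E_u\frac{F_N(u)}{\kappa(u)}\le2\ep+o(1),$$
as required.
\end{proof}

\begin{prop}\label{measureform}
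Let $(X,T)$ be minimal, $P$ essentially distinct and $U_0,\ldots,U_d\subset X$ open. Put $V_i=\Int\pi(U_i)$ and $g(n)=\nu(\bigcap_iT^{-P_i(n)}V_i)$. Then for every $\eta>0$ the set
$$E=\{n:g(n)\ge\eta\}\setminus N_P(U_0,\ldots,U_d)$$
is negligible.
\end{prop}

\begin{proof}
Fix an invariant probability measure $\mu$ on $X$ and put $f(n)=\mu(\bigcap_iT^{-P_i(n)}U_i)$. Then $f=0$ on $E$. Let $0<\ep<\eta$. Theorem \ref{uniform} with $Q_i(c,n)=P_i(n)$ shows that $E$ has upper Banach density at most $\ep$.

Now take $Q_i(c,n)=P_i(c+4n^2)$. If $P_i-P_j$ has degree $e\ge1$ and leading coefficient $a$, then $Q_i-Q_j$ has degree $2e$ and leading coefficient $4^ea$. So this family is nice. Let $\delta$ and $N_0$ be given for it by Theorem \ref{uniform}. Choose a continuous $\Phi:[0,1]^2\to[0,1]$ which equals $1$ on $\{0\}\times[\eta,1]$ and vanishes outside $[0,\delta]\times[\ep,1]$. The sequence $F=\Phi(f,g)$ lies in $\cC_P$, dominates $1_E$, and satisfies the hypothesis of Lemma \ref{squares}. By that lemma and Theorem \ref{compare},
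$$\limsup_{N\to\infty}\E_{p\le N}1_E(p)\le\limsup_{N\to\infty}\E_{p\le N}F(p)\le\sqrt{2\ep}.$$
It remains to let $\ep\to0$.
\end{proof}

\subsection{The main theorem}

The next lemma turns non-empty intersections in a pro-nilsystem into uniform lower bounds.

\begin{lem}\label{lower}
Let $Y$ be a pro-nilsystem. For $0\le i\le d$ let $K_i\subset O_i\subset Y$ with $K_i$ closed and $O_i$ open. Let $\psi_i:Y\to[0,1]$ be Borel, and positive almost everywhere on a dense open subset $O_i'$ of $O_i$. Then there is $\eta>0$ such that for all $k_0,\ldots,k_d\in\Z$,
$$\bigcap_iT^{-k_i}K_i\ne\emptyset\quad\Longrightarrow\quad\int\prod_i\psi_i(T^{k_i}y)\,d\nu(y)\ge\eta.$$
\end{lem}

\begin{proof}
Choose $\ep>0$ so that the closed $\ep$-neighbourhood $K_i'$ of $K_i$ lies in $O_i$ for each $i$. Let $r$ be given by Lemma \ref{IPstar} for $Y^{d+1}$ with the maximum metric. Suppose that $y\in\bigcap_iT^{-k_i}K_i$, and put $K'=\bigcap_iT^{-k_i}K'_i$. Apply Lemma \ref{IPstar} to the point $(T^{k_i}y)_i$ with $m_1=\cdots=m_r=m$. It shows that $N(y,K')$ meets $\{m,2m,\ldots,rm\}$ for every $m$. So $N(y,K')$ has at least $N/r$ elements in $[1,rN]$ for every $N$. Since $Y$ is uniquely ergodic and $K'$ is closed, $\nu(K')\ge r^{-2}$.

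Suppose now that the integrals tend to zero along a sequence of tuples $(k_i)$ with $\bigcap_iT^{-k_i}K_i\ne\emptyset$. Let $\beta$ be a weak$^*$ limit point of the images of $\nu$ under the maps $y\mapsto(T^{k_i}y)_i$. It is an invariant measure on $Y^{d+1}$, and $\beta(\prod_iK_i')\ge r^{-2}$. All the measures involved have marginals $\nu$. Approximating the $\psi_i$ in $L^1(\nu)$ by continuous functions, we therefore get $\int\psi_0\otimes\cdots\otimes\psi_d\,d\beta=0$.

Let $J$ be the orbit closure of a point of $\Supp\beta\cap\prod_iK_i'$. It is minimal by distality, so its projections to $Y$ are semi-open. The preimages in $J$ of the nowhere dense sets $O_i\setminus O_i'$ are thus nowhere dense, and cannot cover $J\cap\prod_iO_i$. Hence $J\subset\Supp\beta$ meets $\prod_iO_i'$. This open set has positive $\beta$-measure, and $\psi_0\otimes\cdots\otimes\psi_d$ is positive $\beta$-almost everywhere on it. This is a contradiction.
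\end{proof}

\begin{thm}\label{main}
Let $P=(P_0,\ldots,P_d)$ be essentially distinct and let $s(P)\le s\le\infty$, with $s(P)$ as in Theorem \ref{null}. Let $(X,T)$ be minimal, let $U_i\subset X$ be open, and let $K_i\subset\Int\pi_s(U_i)$ be closed in $X_s$. Then
$$N_P(K_0,\ldots,K_d)\setminus N_P(U_0,\ldots,U_d)$$
has zero upper Banach density and zero relative density in the primes.
\end{thm}

\begin{proof}
Let $V_i$ and $g$ be as in Proposition \ref{measureform}. By that proposition it suffices to show that $g$ is bounded away from zero on $N_P(K_0,\ldots,K_d)$, apart from a negligible set. For $s=\infty$ this is Lemma \ref{lower} with $O_i=V_i$ and $\psi_i=1_{V_i}$.

Let $s$ be finite and let $\phi:X_\infty\to X_s$ be the factor map, which is open. Put $O_i=\Int\pi_s(U_i)$ and $O_i'=\phi(V_i)$. The open set $O_i'$ is contained in $\pi_s(U_i)$ and contains $\pi_s(U_i^\flat)$, so it is a dense open subset of $O_i$. By Theorem \ref{fibres}(2), $\psi_i=\E(1_{V_i}|X_s)$ is positive almost everywhere on $O'_i$. Lemma \ref{lower} gives $\eta>0$ such that
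$$g_s(n):=\int_{X_s}\prod_i\psi_i(T^{P_i(n)}y)\,d\nu(y)\ge\eta\qquad\text{for }n\in N_P(K_0,\ldots,K_d).$$

By Theorems \ref{fibres}(1) and \ref{null} and a telescoping sum, the averages of $|g-g_s|$ over long intervals tend to zero. Hence so do its averages over the integers coprime to any fixed $W$. Since $|g-g_s|\in\cC_P$, Theorem \ref{compare} shows that its averages over the primes tend to zero as well. Thus $\{n:|g(n)-g_s(n)|>\eta/2\}$ is negligible, and $g\ge\eta/2$ on the rest of $N_P(K_0,\ldots,K_d)$.
\end{proof}

\section{Orbits along the primes}

\subsection{Weakly mixing systems}

A minimal weakly mixing system has no non-trivial distal factor, so $X_\infty$ is a point. Taking each $K_i$ to be this point in Theorem \ref{main}, we get the following result.

\begin{thm}\label{wm}
Let $(X,T)$ be minimal and weakly mixing, let $P$ be essentially distinct, and let $U_0,\ldots,U_d$ be non-empty open sets. Then the complement of $N_P(U_0,\ldots,U_d)$ is negligible. In particular $\bigcap_iT^{-P_i(p)}U_i\neq\emptyset$ for a set of primes $p$ of relative density one.
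\end{thm}

\subsection{Totally minimal systems}

Subtracting $P_0$ from every $P_i$ does not change the sets $N_P$. In the rest of this section $P$ is essentially distinct and $P_0=0$. For a point $x$ of a system, let $L_x$ be the set of limit points of $(T^{P_1(p)}x,\ldots,T^{P_d(p)}x)$ as $p\to\infty$ through the primes.

\begin{lem}\label{baire}
For every system $(X,T)$ there is a dense $G_\delta$ set $X_P\subset X$ with the following property. Let $x_0\in X_P$ and $x_1,\ldots,x_d\in X$. If $N_P(U_0,\ldots,U_d)$ contains infinitely many primes for all open sets $U_i\ni x_i$, then $(x_1,\ldots,x_d)\in L_{x_0}$.
\end{lem}

\begin{proof}
Consider the open sets $G=\bigcup_{p>N}\bigcap_{i\ge1}T^{-P_i(p)}U_i$, where $N\in\N$ and the $U_i$ belong to a countable base. Let $X_P$ be the complement of the union of their boundaries. If $x_i\in U_i$ for all $i\ge1$, the hypothesis says that $x_0\in\overline G$. Hence $x_0\in G$.
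\end{proof}

We use two facts about totally ergodic systems.

\begin{thm}\label{totalerg}
Let $(Y,\nu,T)$ be an invertible totally ergodic system, $q\in\N$ and $j\in\Z$.
\begin{enumerate}
\item \cite{FrK} If $1,P_1,\ldots,P_d$ are linearly independent and the $A_i$ are measurable, then the averages of $\nu(\bigcap_{i=0}^dT^{-P_i(n)}A_i)$ over $n\equiv j\pmod q$ converge to $\prod_i\nu(A_i)$.
\item \cite{OQY} If $R_1,\ldots,R_d\in\Z[n]$ are non-zero and vanish at $0$, and $\nu(A)>0$, then the averages of $\nu(A\cap\bigcap_{i=1}^dT^{-R_i(n)}A)$ over $n\equiv j\pmod q$ converge to a positive limit which does not depend on $q$ or $j$.
\end{enumerate}
\end{thm}

The positivity in (2) is the polynomial Szemer\'edi theorem \cite{BL96}. For linear polynomials (2) is due to Frantzikinakis \cite[\S6]{Fr04}. The general case, from a recent preprint of Ouyang, Qiu and Ye, is needed only for non-linear $P$ in part (2) of the next theorem.

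\begin{thm}\label{total}
Let $(X,T)$ be totally minimal.
\begin{enumerate}
\item If $1,P_1,\ldots,P_d$ are linearly independent, then $L_x=X^d$ for all $x$ in the dense $G_\delta$ set $X_P$. In particular, $\{T^px:p\text{ prime}\}$ is dense in $X$ for all $x$ in a dense $G_\delta$ set.
\item For any essentially distinct $P$ and any open sets $U_i$, the set $N_P(U_0,\ldots,U_d)$ is either empty or of positive lower density in the primes. Consequently, for $x\in X_P$,
$$L_x=\overline{\{(T^{P_1(n)}x,\ldots,T^{P_d(n)}x):n\in\Z\}}.$$
\end{enumerate}
\end{thm}

\begin{proof}
For every $k$ the system $(X_\infty,T^k)$ is an inverse limit of minimal nilsystems, so it is uniquely ergodic. Thus $(X_\infty,\nu,T)$ is totally ergodic.

(1) Let $U_0,\ldots,U_d$ be non-empty and open. Choose closed sets $K_i\subset\Int\pi(U_i)$ of positive measure, and put $F(n)=\nu(\bigcap_iT^{-P_i(n)}K_i)$. By Theorems \ref{totalerg}(1) and \ref{compare}, $\E_{p\le N}F(p)\to\prod_i\nu(K_i)>0$. So $N_P(K_0,\ldots,K_d)$ has positive lower density in the primes. By Theorem \ref{main} the same holds for $N_P(U_0,\ldots,U_d)$. Now apply Lemma \ref{baire}.

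(2) Let $n_0\in N_P(U_0,\ldots,U_d)$. By \eqref{easy} there is a closed set $A\subset X_\infty$ of positive measure such that $K_i=T^{P_i(n_0)}A\subset\Int\pi(U_i)$ for all $i$. Define $F$ as in (1), and put $R_i(n)=P_i(n+n_0)-P_i(n_0)$. Then
$$F(n+n_0)=\nu\Big(A\cap\bigcap_{i\ge1}T^{-R_i(n)}A\Big).$$
By Theorems \ref{totalerg}(2) and \ref{compare}, $\E_{p\le N}F(p)$ has a positive limit. We conclude by Theorem \ref{main} and Lemma \ref{baire}, as before.
\end{proof}

\subsection{Saturation}

Without total minimality, $L_x$ may be smaller than the orbit closure along the integers. It is still controlled by the pro-nilfactor.

\begin{thm}\label{saturation}
Let $(X,T)$ be minimal and $s(P)\le s\le\infty$. For all $x$ in a dense $G_\delta$ set the following holds. If $\pi_s$ is open at $x_1,\ldots,x_d$ and $(\pi_sx_1,\ldots,\pi_sx_d)\in L_{\pi_sx}$, then $(x_1,\ldots,x_d)\in L_x$.

In particular, if $\pi_s$ is open, for example if $X$ is distal, then for these $x$
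$$L_x=(\pi_s\times\cdots\times\pi_s)^{-1}(L_{\pi_sx}).$$
\end{thm}

\begin{proof}
Let $x=x_0\in X_P$ be a point at which $\pi_s$ is open, and put $z_i=\pi_s(x_i)$. Given open sets $U_i\ni x_i$, choose closed neighbourhoods $K_i'$ and $K_i$ of $z_i$ with $K_i'\subset\Int K_i$ and $K_i\subset\Int\pi_s(U_i)$. We may take $K_i'$ to be the preimage of a closed neighbourhood of the image of $z_i$ in a nilsystem factor $Y$ of $X_s$, with the same $Y$ for all $i$.

Let $u(n)\in Y^{d+1}$ be the image of $(T^{P_i(n)}z_0)_{i=0}^d$. By Leibman's theorem \cite{L05b} there is $q$ such that, for each $j$, the sequence $u(qn+j)$ lies in a connected subnilmanifold $Y_j$ and is equidistributed in it. It remains equidistributed in $Y_j$ along every infinite subprogression. Indeed, the theorem applies again to the subprogression, and a connected subnilmanifold of $Y_j$ which is visited with positive density has positive Haar measure, so it equals $Y_j$.

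The image of $(z_0,\ldots,z_d)$ is a limit point of $u(p)$ as $p\to\infty$. So it lies in $Y_j$ for some $j$ coprime to $q$. Hence there is $b>0$ such that $N_P(K_0',\ldots,K_d')$ has lower relative density at least $b$ in every infinite subprogression of $q\Z+j$. For every $W$, it then has lower relative density at least $b/q$ among the integers coprime to $W$.

Put $F(n)=\nu(\bigcap_iT^{-P_i(n)}K_i)$. By Lemma \ref{lower}, $F\ge\eta>0$ on $N_P(K'_0,\ldots,K'_d)$. Theorem \ref{compare} gives $\liminf_N\E_{p\le N}F(p)\ge\eta b/q$. Thus $N_P(K_0,\ldots,K_d)$ has positive lower density in the primes, and Theorem \ref{main} and Lemma \ref{baire} finish the proof.
\end{proof}

\subsection{$\RP^{[d]}$ and progressions with prime difference}

We now return to the relation $\AP^{[d]}$ of \cite{GHSY}, and restrict the common difference to the primes.

\begin{thm}\label{primeAP}
Let $(X,T)$ be totally minimal and $d\in\N$. Then $(x,y)\in\RP^{[d]}$ if and only if for every $\delta>0$ there are $x',y'\in X$ and a prime $p$ such that
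$$\rho(x,x')<\delta,\quad\rho(y,y')<\delta,\quad\rho(T^{ip}x',T^{ip}y')<\delta\quad(1\le i\le d).$$
\end{thm}

\begin{proof}
The condition implies $(x,y)\in\AP^{[d]}\subset\RP^{[d]}$. Conversely, let $\pi_d(x)=\pi_d(y)=z$, let $U,U'$ be the open $\delta$-balls around $x,y$, and let $P=(0,n,\ldots,dn)$.

Let $G\subset X_d$ be the union of the sets $\Int\pi_d(O)$, where $O\subset X$ is open and has diameter less than $\delta$. Then $G$ is open and dense. The orbit closure of $(z,\ldots,z)$ under $T\times T^2\times\cdots\times T^d$ is minimal by distality. Its $i$-th projection is a factor map onto the minimal system $(X_d,T^i)$, hence is semi-open. So this orbit closure meets $G^d$. We obtain $n_0\in\Z$ and open sets $O_1,\ldots,O_d$ of diameter less than $\delta$ such that
$$z\in V:=\bigcap_{i=1}^dT^{-in_0}\Int\pi_d(O_i).$$

By semi-openness $V$ meets both $\Int\pi_d(U)$ and $\Int\pi_d(U')$. Choose closed sets $A\subset V\cap\Int\pi_d(U)$ and $A'\subset V\cap\Int\pi_d(U')$ with non-empty interiors. By minimality there is a non-empty open set $B\subset A$ with $T^kB\subset A'$ for some $k$. The set $E=N_P(B,T^{n_0}B,\ldots,T^{dn_0}B)$ contains $n_0$. So it has positive lower density in the primes, by the linear case of Theorem \ref{total}(2) applied to $X_d$. Moreover,
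$$E\subset N_P(A,T^{n_0}A,\ldots,T^{dn_0}A)\cap N_P(A',T^{n_0}A',\ldots,T^{dn_0}A').$$
By Theorem \ref{main} with $s=d$, some prime $p\in E$ lies in both $N_P(U,O_1,\ldots,O_d)$ and $N_P(U',O_1,\ldots,O_d)$. This gives $x'\in U$ and $y'\in U'$ with $T^{ip}x',T^{ip}y'\in O_i$ for $1\le i\le d$.
\end{proof}

\section{An example}

In view of \cite{GKLMRR,Kou}, one might expect the two sides of \eqref{easy} to differ by a negligible set. This is false already for $P=(0,n)$, even when $\pi_s$ is open. So the closed sets $K_i$ cannot be removed from Theorem \ref{main}.

\begin{exam}\label{example}
Let $P=(0,n)$. There is a totally minimal system $(X,T)$, with $X_s=\T$ and $\pi_s=\pi$ open for all $s\ge1$, which has the following property. For every $\ep>0$ there are open sets $U_0,U_1$ such that $N_P(\pi(U_0),\pi(U_1))=\Z$, while $N_P(U_0,U_1)$ has upper density at most $\ep$ both in $\N$ and in the primes.
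\end{exam}

\begin{proof}
\noindent{\bf Step 1}: The system.

Let $X=\T\times Y$, with the maximum metric, be the product of the rotation by an irrational $\alpha$ and a non-trivial minimal weakly mixing system $Y$. Every non-zero power of the second system is minimal and weakly mixing, hence disjoint from minimal rotations. So $X$ is totally minimal. Proximal pairs are dense in $Y\times Y$, and $\RP^{[s]}$ is closed and contains the proximal relation. Therefore $X_s=\T$, and $\pi_s$ is the first projection.

\medskip
\noindent{\bf Step 2}: Thin sets of return times.

Let $C\subset\T$ be the middle thirds Cantor set, so that $C$ is null and $C+C=\T$. Choose $y_0,y_1\in Y$ in different orbits, and put $F_0=(-C)\times\{y_0\}$ and $F_1=C\times\{y_1\}$. Enumerate $\Z$ as $n_1,n_2,\ldots$, and write $n_k\alpha=a_k+b_k$ with $a_k,b_k\in C$. Put $x_k=(-a_k,y_0)\in F_0$ and $x_k'=(b_k,y_1)\in F_1$. With $B(\cdot,r)$ denoting the open $r$-neighbourhood, let
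$$E_k(r)=N_P\big(B(x_k,r),B(F_1,r)\big)\cup N_P\big(B(F_0,r),B(x'_k,r)\big).$$

If $n\in E_k(r)$, then $n\alpha$ is within $2r$ of the closed null set $(C+a_k)\cup(C+b_k)$. By the equidistribution theorems of Weyl and Vinogradov, the upper densities of $E_k(r)$ in $\N$ and in the primes tend to zero with $r$. Also, $E_k(r)$ decreases to the empty set as $r\to0$, because $T^nF_0\cap F_1=\emptyset$ for every $n$. Hence we can choose $r_1\ge r_2\ge\cdots>0$ such that, for {\em every} $N\ge2$, the set $E_k(r_k)$ contains a proportion at most $2^{-k}\ep$ of the integers in $[1,N]$ and of the primes in $[1,N]$.

\medskip
\noindent{\bf Step 3}: The open sets.

Put $U_0=\bigcup_kB(x_k,r_k)$ and $U_1=\bigcup_kB(x_k',r_k)$. Since $-a_k+n_k\alpha=b_k$, every $n_k$ lies in $N_P(\pi(U_0),\pi(U_1))$. On the other hand, if $T^nB(x_k,r_k)$ meets $B(x'_l,r_l)$, then $n\in E_j(r_j)$ with $j=\min(k,l)$. Thus $N_P(U_0,U_1)\subset\bigcup_kE_k(r_k)$, and both upper densities of this set are at most $\ep$.
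\end{proof}

\end{document}
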